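\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hi}{Hilb}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\W}{W(\underline{b};\underline{a})}
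\newcommand{\triv}{\VV_{\mathrm{triv}}}
\newcommand{\ra}{\longrightarrow}

\begin{document}
\title[The dimension of the determinantal locus]
{A short proof of the dimension formula for families of determinantal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W\subset\Hi^p(\PP^n)$ be the family of good determinantal schemes of
codimension $c$ attached to $t\times(t+c-1)$ matrices of forms of positive
degrees $a_j-b_i$. We give a short proof of the theorem of Kleppe and
Mir\'o-Roig that computes $\dim\W$. It includes the zero-dimensional case,
works in every characteristic and has no induction on the codimension. The
idea is to follow the first-order variation of a single maximal minor. The same
argument yields their criteria for the closure of $\W$ to be a generically
smooth component of the Hilbert scheme.
\end{abstract}

\maketitle

\section{Introduction}

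This paper is about subschemes of $\PP^n$ cut out by maximal minors. Fix
integers $a_0\le\cdots\le a_{t+c-2}$ and $b_1\le\cdots\le b_t$, and let $\cA$ be
a $t\times(t+c-1)$ matrix whose $(i,j)$ entry is a form of degree $a_j-b_i$.
When the scheme $X$ defined by the maximal minors of $\cA$ has codimension $c$,
one calls it \emph{standard determinantal}. If it is also generically a
complete intersection, one calls it \emph{good determinantal}. The good ones
form a subset $\W$ of the Hilbert scheme $\Hi^p(\PP^n)$, about which one asks:
\begin{itemize}
\item[(1)] What is its dimension?
\item[(2)] Is it dense in a component of $\Hi^p(\PP^n)$?
\item[(3)] Is its general member a smooth point of $\Hi^p(\PP^n)$?
\end{itemize}

Ellingsrud \cite{El} treated $c=2$, and higher codimensions were studied in
\cite{KMMNP} and \cite{KM05}. In \cite[Theorem 3.2]{KM11}, Kleppe and
Mir\'o-Roig proved that
\begin{equation}\label{formula}
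\dim\W=\lambda_c+K_3+\cdots+K_c
\end{equation}
(the right-hand side is recalled in Section~2) under the following hypotheses:
$a_0>b_t$; if $3\le c\le5$, then $a_{t+c-2}>a_{t-2}$; if $c\ge6$, then
$a_{t+3}>a_{t-2}$, or $a_{t+4}>a_{t-2}$ in characteristic zero. Their proof is
an induction on $c$. It rests on the cases $c\le5$ of \cite{KM05}, on dimension
estimates coming from Hilbert flag schemes \cite{KM05,K11}, and on the depth of
mixed determinantal ideals. For $n>c$ the formula was later proved without the
inequalities between the $a_j$ by Faenzi and Fania \cite{FF}, who use the
divisor class group of $X$, and by Kleppe \cite{K14}, who compares deformations
of $X$ and of $\coker\cA$ through a change of rings spectral sequence. Both
papers also answer (2) and (3) for $n-c\ge2$. For further work in low
dimension, including an extension of \cite[Theorem 3.2]{KM11}, see \cite{K18}.

\vskip 2mm
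We prove \eqref{formula} for $a_0>b_t$ whenever $c=2$, or $n>c$, or
$a_{t+c-2}>a_{t-2}$ (Theorem~\ref{main}). This contains all cases of
\cite[Theorem 3.2]{KM11}. Our contribution is the proof. We show that a
first-order deformation of a general $\cA$ which does not move $X$ consists of
row and column operations. To see this, we use the determinant of the first $t$
columns to remove the deformation from those columns, and then check that what
is left is a column operation. Both steps reduce to the case of a matrix with
one row, because the modules involved are maximal Cohen--Macaulay. From the
theory of determinantal ideals we quote only the Eagon--Northcott and
Buchsbaum--Rim resolutions and the classical bound on the codimension. With one
more lemma we recover the results of \cite{KM11} on (2) and (3)
(Theorem~\ref{comp}).

Several ingredients come from earlier work, although we prove them here. The
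height estimate of Lemma~\ref{general}, the deletion of the last column, and
the comparisons of degrees in Section~3 are taken from \cite{KM11}. The
expression of the expected dimension by the Hilbert function of $\coker\cA$ is
in \cite{FF,K14}. The description of the tangent map by a trace appears in
\cite{Ile} for square matrices and in \cite[\S3]{K18}, and our sequence
\eqref{first} is an analogue of the beginning of the Gulliksen--Neg{\aa}rd
complex \cite{GN}. The sheaf of the module $T$ of Lemma~\ref{T} is studied in
\cite[\S3]{FF} by means of Koszul complexes and direct images, and related
depth results are in \cite{KM16}. We obtain the depth of $T$ in a few lines
from the faithfulness of $\coker\cA$, which is due to Buchsbaum and Eisenbud
\cite{BE}.

\vskip 2mm\noindent{\bf Notation:}
The field $k$ is algebraically closed, of any characteristic, and
$R=k[x_0,\dots,x_n]$. We always assume
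\[ t\ge2,\qquad 2\le c\le n,\qquad a_0>b_t. \]
We write $I_r(\cdot)$ for the ideal of $r\times r$ minors, $L_\nu$ for the
degree $\nu$ part of a graded module $L$, and $\Hom$ for $\Hom_R$. MCM means
maximal Cohen--Macaulay. Columns are numbered from $0$, and $\binom mn=0$ for
$m<n$.

\section{Preliminaries}

Put
\[ F=\bigoplus_{i=1}^tR(-b_i),\qquad G=\bigoplus_{j=0}^{t+c-2}R(-a_j),\qquad
\VV=\Hom(G,F)_0 . \]
For $\cA\in\VV$ let $I=I_t(\cA)$, $A=R/I$, $X=\Proj A$ and $M=\coker\cA$, with
projection $\pi\colon F\to M$. For $1\le i\le c$, let $G_i$ be the sum of the
first $t+i-1$ summands of $G$, let $\cA_i=\cA|_{G_i}$, and let
$\ell_i=\sum_{j=0}^{t+i-2}a_j-\sum_{j=1}^tb_j$. The square matrix $\cA_1$ has a
special role, and we set
\[ \cC=\cA_1,\qquad d=\det\cC\in I_{\ell_1},\qquad J=I_{t-1}(\cC)A . \]

One always has $\codim I\le c$. If equality holds, we have the following
classical facts, which remain true when $A$ is artinian; see \cite[\S A2.6]{E}
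or \cite[\S2]{BV}.
\begin{itemize}
\item[(EN)] The Eagon--Northcott complex is a graded free resolution of $A$ of
length $c$. The relations among the maximal minors are generated by the Laplace
expansions of $(t+1)\times(t+1)$ determinants with a repeated row. The ring $A$
is Cohen--Macaulay, and its canonical module is a twist of the symmetric power
$S_{c-1}M$.
\item[(BR)] The Buchsbaum--Rim complex
\[ 0\to E_{c-2}\to\cdots\to E_0\to G\to F\to M\to0, \]
where $E_s=\wedge^{t+s+1}G\otimes(S_sF)^*\otimes\wedge^tF^*$, is exact. In
particular $M$ is an MCM $A$-module.
\end{itemize}

\begin{lemma}\label{general}
For general $\cA\in\VV$ we have $\codim I=c$ and
\[ \hgt I_{t-1}(\cA_i)A\ \ge\ \min(i+1,\,n-c+1)\qquad\text{for } i=1,2. \]
In particular $\hgt J\ge1$, and $\hgt J\ge2$ if $n>c$.
\end{lemma}

\begin{proof}
A scalar $t\times(t+c-1)$ matrix of rank $<t$ is obtained by choosing a
hyperplane $H\subset k^t$ and $t+c-1$ vectors in $H$. This takes
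$(t-1)(t+c)=t(t+c-1)-c$ parameters. By the same count, requiring that the first
$t+i-1$ vectors do not span $H$ lowers the dimension by at least $i+1$.
Evaluation at a nonzero point of $k^{n+1}$ maps $\VV$ linearly onto the space
of scalar matrices. So the corresponding incidence loci in $\VV\times\PP^n$
have codimension at least $c$ and $c+i+1$. Their fibres over a general $\cA$
are $V(I)$ and $V(I+I_{t-1}(\cA_i))$, and these are therefore empty or of
codimension at least $c$ and $c+i+1$ in $\PP^n$. Passing to affine cones gives
the lemma.
\end{proof}

From now on, \emph{general} includes the requirement that Lemma~\ref{general}
hold for each of $\cA_2,\dots,\cA_c$ in place of $\cA$.

\begin{lemma}\label{T}
If $\codim I=c$, then the map $A\to\Hom(F,M)$, $1\mapsto\pi$, is injective and
its cokernel $T$ is an MCM $A$-module.
\end{lemma}

\begin{proof}
The kernel is the annihilator of $M$. As $c\ge2$, it annihilates $S_{c-1}M$. It
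is therefore zero, since a canonical module is faithful.

Let $\mathbf z$ be a system of parameters of $A$ consisting of linear forms.
Over the polynomial ring $R/(\mathbf z)$ the maximal minors still have
codimension $c$. So the same argument shows that $A\to\Hom(F,M)$ stays
injective modulo $\mathbf z$. Since $\mathbf z$ is regular on $\Hom(F,M)$, the
long exact sequence of Koszul homology gives $H_1(\mathbf z;T)=0$. Hence
$\mathbf z$ is regular on $T$.
\end{proof}

Next we describe first-order deformations. Let $N\in\Hom(G,F)$ and
$\epsilon^2=0$. If $\Delta$ is a maximal minor of $\cA$, write
$\Delta+\epsilon\,\partial_N\Delta$ for the corresponding minor of
$\cA+\epsilon N$. For instance,
\begin{equation}\label{trace}
\partial_Nd=\tr\bigl(\adj(\cC)\,N|_{G_1}\bigr).
\end{equation}
Assume $\codim I=c$. Differentiating the Laplace relations in (EN) shows that
$\Delta\mapsto\partial_N\Delta$ defines a homomorphism
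$\delta_N\colon I\to A$. It is $R$-linear in $N$. For $g\in I$ and $h\in R$,
the class of $h$ equals $\delta_N(g)$ exactly when
$g+\epsilon h\in I_t(\cA+\epsilon N)$. Thus $\delta_N$ is independent of the
bases of $F$ and $G$. Call $N$ \emph{trivial} if
\[ N=U\cA+\cA V\qquad\text{with } U\in\End F,\ V\in\End G. \]
In that case $\cA+\epsilon N=(1+\epsilon U)\cA(1+\epsilon V)$, so $\delta_N=0$.
In particular $\delta_N$ depends only on $\pi N$, and we obtain a map
$\delta\colon\Hom(G,M)\to\Hom(I,A)$. If a trivial $N$ has degree $0$, then $U$
and $V$ can be replaced by their components of degree $0$.

The matrices with $\codim I=c$ form an open set $\VV^\circ\subset\VV$, on which
the Hilbert function of $A$ is constant by (EN). So $\cA\mapsto(X)$ is a
morphism
\[ \psi\colon\VV^\circ\ra\Hi^p(\PP^n). \]
Its differential at $\cA$ sends $N\in\VV$ to
$\delta_N\in\Hom(I,A)_0\subset H^0(\cN_X)$, where $\cN_X$ is the normal sheaf.
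The inclusion holds because $\depth A\ge1$. It is an equality if $n>c$, because
then $\depth A\ge2$.

In codimension two the differential is well understood (cf.\ \cite{El}).

\begin{lemma}\label{HB}
Let $c=2$ and $\cA\in\VV^\circ$. Then every $N\in\VV$ with $\delta_N=0$ is
trivial, and every $f\in\Hom(I,A)_0$ equals $\delta_N$ for some $N\in\VV$.
\end{lemma}

\begin{proof}
Let $\Delta$ now be the column of signed maximal minors. It generates
$\ker\cA$ by (BR), and the rows of $\cA$ generate the relations among its
entries by (EN). Differentiating $\cA\Delta=0$ gives
$N\Delta+\cA\,\partial_N\Delta=0$. If $\delta_N=0$, then
$\partial_N\Delta=V\Delta$ for some $V$. So $(N+\cA V)\Delta=0$, and
$N+\cA V=U\cA$ for some $U$.

Given $f$, lift $f(\Delta)$ to a column $\Gamma$ of forms. The entries of
$\cA\Gamma$ lie in $I$, so $\cA\Gamma=-N\Delta=\cA\,\partial_N\Delta$ for some
$N\in\VV$. Hence $\Gamma-\partial_N\Delta\in R\Delta$, and $f=\delta_N$.
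\end{proof}

Finally we recall the numbers in \eqref{formula}. They are
\begin{align*}
\lambda_c={}&\sum_{i,j}\binom{a_j-b_i+n}{n}+\sum_{i,j}\binom{b_i-a_j+n}{n}\\
&-\sum_{i,j}\binom{a_i-a_j+n}{n}-\sum_{i,j}\binom{b_i-b_j+n}{n}+1
\end{align*}
and, for $0\le i\le c-3$, with $h_i=2a_{t+i+1}-\ell_{i+3}+n$,
\[ K_{i+3}=\sum_{\substack{r+s=i\\ r,s\ge0}}\
\sum_{\substack{0\le i_1<\cdots<i_r\le t+i\\ 1\le j_1\le\cdots\le j_s\le t}}
(-1)^s\binom{h_i+a_{i_1}+\cdots+a_{i_r}+b_{j_1}+\cdots+b_{j_s}}{n}. \]

\begin{lemma}\label{count}
If $\codim I=c$, then
\[ \sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1=\lambda_c+K_3+\cdots+K_c. \]
\end{lemma}

\begin{proof}
Compute the left-hand side from (BR). The terms $F$ and $G$, together with the
constant $1$, give $\lambda_c$. The term $E_s$ has sign $(-1)^s$. Its
generators are indexed by a set $S$ of $t+s+1$ columns and by indices
$j_1\le\cdots\le j_s$, and they have degree
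\[ e=\sum_{j\in S}a_j-(b_1+\cdots+b_t)-(b_{j_1}+\cdots+b_{j_s}). \]
Since $a_0>b_t$, we have $e>a_{\max S}$. So such a generator contributes
nothing in the degrees $b_1,\dots,b_t$, and it contributes in degree $a_q$ only
if $q>\max S$. In that case write $q=t+i+1$, where $0\le i\le c-3$, and
$\{0,\dots,t+i\}\setminus S=\{i_1,\dots,i_r\}$. Then $r+s=i$ and
\[ a_q-e+n=h_i+a_{i_1}+\cdots+a_{i_r}+b_{j_1}+\cdots+b_{j_s}. \]
Hence the $E_s$ together contribute $K_{i+3}$ to $\dim M_{a_{t+i+1}}$.
\end{proof}

\section{Dimension and smoothness of the determinantal locus}

By \eqref{trace}, the map $\pi N\mapsto\delta_N(d)$ vanishes on the submodule
$\Hom(G/G_1,M)$ of $\Hom(G,M)$. So it induces a map
$\tau\colon\Hom(G_1,M)\to A(\ell_1)$, whose image is $J(\ell_1)$. Let
$\alpha\colon T\to\Hom(G_1,M)$ be induced by $u\mapsto u\,\cC$. We have
$\tau\alpha=0$ because $\delta_{U\cA}=0$. This gives two complexes of graded
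$A$-modules:
\begin{gather}
0\ra T\overset{\alpha}{\ra}\Hom(G_1,M)\overset{\tau}{\ra}A(\ell_1),
\label{first}\\
0\ra\Hom(G/G_1,M)\overset{\delta}{\ra}\Hom(I,A)
\xrightarrow{\,f\mapsto f(d)\,}A(\ell_1).\label{second}
\end{gather}

\begin{proposition}\label{exact}
Let $\cA$ be general. Then $\alpha$ in \eqref{first} and $\delta$ in
\eqref{second} are injective. If $n>c$, both complexes are exact.
\end{proposition}

\begin{proof}
We first prove exactness on $\Omega=\Spec A\setminus V(J)$. Localize $R$ at a
point of $\Omega$, so that some $(t-1)$-minor of $\cC$ is a unit. After a
change of basis in $F$, and one in $G$ preserving $G_1$, we have
\begin{equation}\label{normal}
\cA=\begin{pmatrix}\mathrm{Id}_{t-1}&0&\cdots&0\\ 0&y_1&\cdots&y_c\end{pmatrix}.
\end{equation}
These changes multiply $d$ by a unit. Now $I=(y_1,\dots,y_c)$, $d=y_1$, $M=A$
and $\pi=(0,\dots,0,1)$. An element $\pi N$ of $\Hom(G,M)$ is a row
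$(u_1,\dots,u_{t-1},z_1,\dots,z_c)$ over $A$, and $\delta_N(y_i)=z_i$. So
\eqref{first} is the inclusion of the first $t-1$ coordinates in $A^t$,
followed by the projection onto the last one. Exactness of \eqref{second} says
that every $f\colon I\to A$ with $f(y_1)=0$ comes from a unique row
$(0,\dots,0,z_2,\dots,z_c)$, and this holds with $z_i=f(y_i)$.

Write either complex as $0\to L\to L'\to L''$. The module $L$ is MCM, by
Lemma~\ref{T} or by (BR). The module $L'$ is MCM or a submodule of a free
$A$-module. Since $\hgt J\ge1$, both inject into their sections over $\Omega$,
so $L\to L'$ is injective. If $n>c$, then $\depth_JL\ge\hgt J\ge2$, so
$L=\Gamma(\Omega,\widetilde L)$. An element of $\ker(L'\to L'')$ therefore
agrees over $\Omega$ with the image of an element of $L$, and hence equals it.
\end{proof}

\begin{proposition}\label{kernel}
Let $\cA$ be general, and assume $c=2$, or $n>c$, or $a_{t+c-2}>a_{t-2}$. Then
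every $N\in\VV$ with $\delta_N=0$ is trivial.
\end{proposition}

\begin{proof}
By Lemma~\ref{HB} we may take $c\ge3$. We are free to subtract trivial elements
from $N$. Put $\cB=\cA$ if $n>c$, and $\cB=\cA_{c-1}$ if $n=c$. In both cases
$\cB$ defines a scheme of positive dimension and of codimension at least $2$.

\vskip 1mm\noindent
\emph{Step 1: we may assume $\partial_Nd\in I_t(\cB)$.} We know that
$\partial_Nd\in I_{\ell_1}$, so only the case $n=c$ needs an argument. Let $d'$
be the minor on the columns $0,\dots,t-2$ and the last column. Every other
maximal minor involving the last column has degree at least
$\ell_1-a_{t-2}+a_{t+c-2}>\ell_1$. Hence
$\partial_Nd\equiv\gamma d'\bmod I_t(\cB)$ for some $\gamma\in k$, with
$\gamma=0$ unless $a_{t-1}=a_{t+c-2}$. Subtract $\gamma$ times the last column
of $\cA$ from column $t-1$ of $N$. This changes $N$ by a trivial element, and
it subtracts $\gamma d'$ from $\partial_Nd$.

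\vskip 1mm\noindent
\emph{Step 2: we may assume $N|_{G_1}=0$.} The complex \eqref{first} of $\cB$
is exact, so Step~1 gives $N|_{G_1}=U\cC+\cB V_1$ with $U$ and $V_1$ of degree
$0$. Fill out the matrix $V_1$ with zeros to obtain $V\in\End G$, and subtract
$U\cA+\cA V$ from $N$.

\vskip 1mm
Now $\pi N$ lies in $\Hom(G/G_1,M)$, where $\delta$ is injective by
Proposition~\ref{exact}. So $\pi N=0$, which means that $N\in\cA\End G$.
\end{proof}

\begin{theorem}\label{main}
Let $a_0>b_t$, and assume $c=2$, or $n>c$, or $a_{t+c-2}>a_{t-2}$. Then
\[ \dim\W=\lambda_c+K_3+\cdots+K_c. \]
\end{theorem}

\begin{proof}
Let $\cA$ be general. Then $X$ is generically a complete intersection, by
\eqref{normal} and $\hgt J\ge1$. So $\W$ and $\psi(\VV^\circ)$ have the same
closure.

Let $\triv\subset\VV$ be the subspace of trivial elements, and let $O$ be the
orbit of $\cA$ under the graded automorphisms of $F$ and $G$. The orbit is
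smooth, its tangent space at $\cA$ contains $\triv$, and it lies in the fibre
of $\psi$ through $\cA$. By Proposition~\ref{kernel},
\[ \dim\triv\le\dim O\le\dim_{\cA}\psi^{-1}(X)\le\dim\ker \mathrm{d}\psi_{\cA}
=\dim\triv . \]
Hence $\dim\W=\dim\VV/\triv$.

Since $\VV/\cA(\End G)_0=\Hom(G,M)_0$, the space $\VV/\triv$ is the cokernel of
the map $T_0\to\Hom(G,M)_0$, $u\mapsto u\cA$. This map is injective, because
restriction to $G_1$ turns it into $\alpha$. By Lemma~\ref{T} we have
$\dim T_0=\sum_i\dim M_{b_i}-1$. Therefore
\[ \dim\W=\sum_j\dim M_{a_j}-\sum_i\dim M_{b_i}+1, \]
and Lemma~\ref{count} finishes the proof.
\end{proof}

\begin{remark}
For $c\ge6$ we have $a_{t+c-2}\ge a_{t+4}\ge a_{t+3}$. So for every $c\ge3$ the
hypotheses of \cite[Theorem 3.2]{KM11} imply $a_{t+c-2}>a_{t-2}$, and that
theorem is now proved in full.
\end{remark}

The same two complexes apply to questions (2) and (3). For $2\le i\le c$ put
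$I_{D_i}=I_t(\cA_i)$ and $D_i=R/I_{D_i}$, and for $i<c$ let $I_{D_{i+1}/D_i}$
be the kernel of $D_i\to D_{i+1}$.

\begin{lemma}\label{inJ}
Let $\cA$ be general and $n-c\ge2$. Then $h(d)\in J$ for every
$h\in\Hom(I_{D_2},A)$.
\end{lemma}

\begin{proof}
Write $\cA_2=(\cC,v)$ and $J'=I_{t-1}(\cA_2)A$. We have $dv=\cC w$, where the
entries of $w=\adj(\cC)v$ lie in $I_{D_2}$. Applying $h$ gives
$h(d)v=\cC\,h(w)$. Substituting this in the $(t-1)$-minors that involve $v$
shows that $h(d)J'\subset J$. On the other hand, \eqref{first} gives an exact
sequence
\[ 0\to T\to\Hom(G_1,M)\to A(\ell_1)\to(A/J)(\ell_1)\to0 \]
whose first three modules are MCM. As $\hgt J'\ge3$ by Lemma~\ref{general}, it
follows that $\depth_{J'}A/J\ge1$. Hence $h(d)\in J$.
\end{proof}

Cases (ii) and (iii) of the next theorem are \cite[Theorem 3.4 and Corollary
3.8]{KM11}. Case (i) was first proved in full in \cite{FF} and \cite{K14}.

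\begin{theorem}\label{comp}
Let $a_0>b_t$ and $n>c$. Assume one of the following:
\begin{itemize}
\item[(i)] $n-c\ge2$;
\item[(ii)] $c\ge3$ and, for general $\cA$,
\begin{align*}
\Ext^1_{D_2}(I_{D_2}/I_{D_2}^2,\,I_{D_3/D_2})_0&=0,\\
\Ext^1_{D_3}(I_{D_3}/I_{D_3}^2,\,I_{D_{i+1}/D_i})_0&=0\quad\text{for }3\le i\le c-1;
\end{align*}
\item[(iii)] $c\ge5$ and $a_{t+3}>a_{t-1}+a_t-b_1$.
\end{itemize}
Then the closure of $\W$ is a generically smooth irreducible component of
$\Hi^p(\PP^n)$, and its dimension is given by \eqref{formula}.
\end{theorem}

\begin{proof}
The dimension comes from Theorem~\ref{main}. For the rest it is enough to show
that $\mathrm{d}\psi$ is surjective at a general $\cA$, since then
\[ h^0(\cN_X)\le\dim\W\le\dim_{(X)}\Hi^p(\PP^n)\le h^0(\cN_X). \]
Let $f\in H^0(\cN_X)=\Hom(I,A)_0$. It suffices to prove that $f(d)\in J$.
Indeed, \eqref{trace} then gives $N\in\VV$ with $\delta_N(d)=f(d)$, and
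$f-\delta_N$ lies in the image of $\mathrm{d}\psi$ because \eqref{second} is
exact.

(i) Apply Lemma~\ref{inJ} to the restriction of $f$ to $I_{D_2}$.

(ii) By the second hypothesis, the restriction of $f$ to $I_{D_3}$ lifts
successively through $D_3\to\cdots\to D_c=A$ to a map $I_{D_3}\to D_3$ of
degree $0$. By the first hypothesis, the restriction of this map to $I_{D_2}$
lifts to $h\colon I_{D_2}\to D_2$. Lemma~\ref{HB} and \eqref{trace} give
$h(d)\in I_{t-1}(\cC)D_2$. Hence $f(d)\in J$.

(iii) By (EN), the generators and relations of $I_{D_2}$ have degree at most
$\ell_1+a_t-b_1$. The kernel of $D_4\to A$ is generated by minors that involve
a column $j\ge t+3$. These have degree at least
$\ell_1-a_{t-1}+a_{t+3}>\ell_1+a_t-b_1$. So the restriction of $f$ to $I_{D_2}$
lifts to $h\colon I_{D_2}\to D_4$. Since $n-4\ge2$, Lemma~\ref{inJ} applies to
$\cA_4$ and gives $h(d)\in I_{t-1}(\cC)D_4$. Hence $f(d)\in J$.
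\end{proof}

\section{The conjectures}

Two conjectures are stated at the end of \cite{KM11}. Conjecture 4.2 there,
settled in \cite{FF,K14}, follows from Theorem~\ref{comp}(i). Conjecture 4.1
predicts \eqref{formula} under hypotheses weaker than $a_0>b_t$, with one
exception. Within the range $a_0>b_t$, the only cases that Theorem~\ref{main}
does not cover are
\[ n=c\ge3,\qquad a_{t-2}=a_{t-1}=\cdots=a_{t+c-2}. \]
They also lie outside \cite[Theorem 3.2]{KM11}, and we make no claim about
them. The one part of our argument that does not apply is Step~1 of
Proposition~\ref{kernel}, since several minors of degree $\ell_1$ then involve
the last column. Some hypothesis is needed at that point: for linear
$2\times(c+1)$ matrices on $\PP^c$ with $c\ge3$, formula \eqref{formula} is
false \cite[Example 3.3]{K11}. This is the exception just mentioned.

\end{document}
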